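\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\UH}{\mathbb{H}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ad}{ad}

\title[Curved geometries on abelian group schemes]{Curved holomorphic Cartan geometries on abelian group schemes}
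\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct smooth projective varieties which carry a holomorphic Cartan geometry, but no flat one with any model, even on a finite covering space. This disproves a conjecture of McKay, even when the model is allowed to change. The examples are plentiful. Every abelian group scheme over a curve of genus $g\ge2$, whose Hodge bundle has degree divisible by $g-1$, acquires a holomorphic Cartan geometry when multiplied by a large enough torus. A flat geometry, by contrast, forces the period map to be homogeneous.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Every compact Riemann surface has an atlas with linear fractional transition maps. In higher dimensions, atlases modelled on a homogeneous space are rare. Cartan weakened the requirement: let the manifold resemble the model only infinitesimally, and measure the discrepancy by a curvature. In real differential geometry this changes everything. Every manifold has a Riemannian metric, while few have a metric of constant curvature.

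On projective varieties, curvature has so far produced nothing comparable. Curved holomorphic Cartan geometries exist, for instance on abelian varieties, but they have always appeared on varieties which also have flat ones. Biswas and McKay record this fact in \cite{BM24} \S3. McKay \cite{McKay} conjectures that a Fujiki manifold with a holomorphic Cartan geometry is K\"ahler and has a flat geometry with the same model.

If the model is held fixed, tori already cause trouble. An abelian threefold has translation invariant geometries modelled on the full flag variety of $\SL_3$, and by the results of \cite{McKay} it has no flat one. The substantial question is whether there is a flat geometry with \emph{some} model. If so, classifying the varieties which carry Cartan geometries would reduce to classifying those which carry locally homogeneous structures. We show that it does not.

\begin{theorem}\label{thm:counter}
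There is a smooth projective variety $M$, of Kodaira dimension one and without rational curves, such that
\begin{itemize}
\item $M$ admits a holomorphic Cartan geometry, modelled on a homogeneous space of a linear algebraic group, and
\item no finite unramified covering space of $M$ admits a flat holomorphic Cartan geometry with any model.
\end{itemize}
\end{theorem}

Behind this example is an existence theorem which makes no demand on the monodromy or the period map.

\begin{theorem}\label{thm:exist}
Take a compact Riemann surface $B$ of genus $g\ge2$ and a holomorphic family of complex tori $Y\to B$ with a section. Suppose that $g-1$ divides the degree of the normal bundle of the section. Then, for every complex torus $A$ of sufficiently large dimension, $Y\times A$ admits a holomorphic Cartan geometry modelled on a homogeneous space of a linear algebraic group.
\end{theorem}

The divisibility is automatic when $g=2$. It always holds for the $(g-1)$-fold fiber power of $Y$ over $B$. So every abelian group scheme over such a curve is a factor, over $B$, of a projective variety with a holomorphic Cartan geometry.

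Here is the idea. In a flat geometry, the translations along the fibers can be taken to be vector fields of the model, and this constrains the Hodge filtration severely. In a curved geometry, they need only be matched with vector fields of the model by a map which is parallel on the Hodge subbundle. That differential equation is underdetermined, and we solve it by an approximation argument. The price is that the model acquires extra directions. We arrange these into a trivial bundle, which becomes the tangent bundle of $A$.

\subsection{Background}
The existence proof uses vector bundles on curves and elementary homological algebra. The reader can find the theory of Cartan geometries in \cite{Sharpe}. The abundance conjecture plays no role below.

\section{The structure of this paper}
In section~\ref{sec:cartan} we fix the definition of a Cartan geometry. In section~\ref{sec:art} we review earlier work, state two further theorems, and deduce theorem~\ref{thm:counter}.

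Sections~\ref{sec:equiv} and~\ref{sec:semiflat} concern vector bundles on $\PP$ which are equivariant under a Fuchsian group, and the underdetermined equation just mentioned. Section~\ref{sec:approx} proves the approximation result, proposition~\ref{prop:approx}, which is the heart of the paper. In section~\ref{sec:model} we apply it twice to prove theorem~\ref{thm:exist}.

Section~\ref{sec:flat} gives the obstruction to flat geometries. Section~\ref{sec:general} treats varieties of general type, and section~\ref{sec:examples} gives further examples.

\section{Cartan geometries}\label{sec:cartan}
Take a complex Lie group $G$ acting transitively on a complex manifold $X$. A \emph{holomorphic Cartan geometry} on $M$ with \emph{model} $(X,G)$ consists of
\begin{itemize}
\item a holomorphic principal $G$-bundle over $M$ with a holomorphic connection, and
\item a holomorphic section $\sigma$ of the associated bundle with fiber $X$, whose covariant derivative is at every point an isomorphism from $TM$ to the vertical tangent space.
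\end{itemize}
The section is a reduction of structure group to the stabilizer of a point of $X$, so this is the usual definition. Dividing $G$ by the kernel of its action gives a geometry with effective model.

The geometry is \emph{flat} if the connection is. It then has a developing map $\tilde M\to X$ from the universal covering space. Pulling back the vector fields which generate the action of $G$, we get a finite dimensional Lie algebra of holomorphic vector fields on $\tilde M$, invariant under $\pi_1(M)$ and spanning every tangent space. This is the only consequence of flatness that we use.

\section{The state of the art}\label{sec:art}
\subsection{Rigidity}
A smooth projective variety with a holomorphic Cartan geometry and a rational curve is a bundle of flag varieties \cite{BM16}. A compact K\"ahler manifold with $c_1=0$ and a holomorphic Cartan geometry is covered by a torus \cite{BM10}.

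Kobayashi and Ochiai \cite{KO} classified the surfaces with holomorphic projective connections. Jahnke and Radloff \cite{JR04,JR15} classified the projective threefolds with such connections, and the projective varieties with flat ones. In doing so they found flat projective connections on modular families of abelian varieties over Shimura curves. Biswas and Dumitrescu \cite{BD23} proved that, among projective threefolds, curved projective connections occur only on quotients of abelian varieties. All of these varieties have flat geometries.

Outside the K\"ahler world there are manifolds with holomorphic affine connections but no flat ones \cite{Du}. These are quotients of complex Lie groups, so are locally homogeneous. If we allow branching, every projective variety has a flat geometry \cite{BDgen}. The geometries in this paper have no branching.

\subsection{Abelian group schemes}
Biswas and McKay \cite{BM24} showed that a projective variety without rational curves which has a flat geometry with algebraic model is, up to finite covering, an abelian group scheme over a base with ample canonical bundle. McKay \cite{McKay} obtained the same conclusion for curved parabolic geometries, assuming abundance. He points out how few abelian group schemes are known to carry any geometry. The known nonisotrivial examples come from Kuga families, which over curves are the extremal case of the Arakelov inequality \cite{VZ}.

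We fix notation. Write $B=\Gamma\backslash\UH$, where $\UH\subset\PP$ is the upper half plane, and lift the Fuchsian group to a subgroup $\Gamma\subset\SL_2(\mathbb R)$. A family of tori $f\colon Y\to B$ with a section has a local system $\Lambda$ of first homology groups. Let $V=\Lambda\otimes\OO_B$, with its flat connection $\nabla$, and let $V_\C$ be the corresponding complex representation of $\Gamma$. There is a holomorphic subbundle $V_0\subset V$ with
\[
F:=V/V_0,\qquad Y=F/\Lambda .
\]
So $F$ is the normal bundle of the section, and $F^*$ is the Hodge bundle. The \emph{period map} takes $y\in\UH$ to the point $V_0(y)$ of the Grassmannian of $V_\C$. We call $Y$ an \emph{abelian group scheme} if $Y$ is projective. In that case the identity component $\Sigma\subset\GL(V_\C)$ of the Zariski closure of the monodromy is semisimple, by Deligne \cite{De} 4.2.9.

\begin{theorem}\label{thm:flat}
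Take an abelian group scheme $Y\to B$ with nonconstant period map, and a complex torus $A$. Suppose that some finite unramified covering space of $Y\times A$ admits a flat holomorphic Cartan geometry. Then the period map is an immersion, and at every point its tangent line equals the tangent space of the $\Sigma$-orbit through that point.
\end{theorem}

\begin{proof}[Proof of theorem~\ref{thm:counter}]
Take an abelian group scheme with nonconstant period map over a compact curve, for example a family of false elliptic curves over a Shimura curve \cite{JR04}. Pull it back by a covering $B$ of that curve which has a ramification point. Let $g$ be the genus of $B$, and let $Y$ be the $(g-1)$-fold fiber power of the pullback. By theorem~\ref{thm:exist}, $M=Y\times A$ has a holomorphic Cartan geometry for some abelian variety $A$. The derivative of the period map vanishes at the ramification point, so theorem~\ref{thm:flat} excludes flat geometries.

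The universal covering space of $M$ is a vector bundle over $\UH$, so $M$ has no rational curves. The canonical bundle of $M$ is the pullback of $K_B\otimes\det F^*$. This has positive degree, since the Hodge bundle has nonnegative degree. So $M$ has Kodaira dimension one.
\end{proof}

\subsection{General type}
For algebraic models, there are no such counterexamples of general type.

\begin{theorem}\label{thm:general}
Suppose that a smooth projective variety of general type has a holomorphic Cartan geometry modelled on $G/H$, where $G$ is a connected linear algebraic group and $H$ an algebraic subgroup. Then $H$ is parabolic.
\end{theorem}

By McKay's classification of parabolic geometries on varieties of general type \cite{McKay}, such a variety is locally Hermitian symmetric. It therefore has a flat geometry.

\section{Equivariant bundles on the projective line}\label{sec:equiv}
Write $K$ for the canonical bundle of $B$. We identify representations of $\Gamma$ with flat bundles on $B$. For a vector bundle $S$ on $B$, let $\mu_{\min}(S)$ be the least slope of a quotient bundle. We often use two facts about coherent sheaves on $B$: the functor $H^1$ is right exact, and for fixed $S'$, $H^1(S'\otimes S)=0$ whenever $\mu_{\min}(S)$ is large enough.

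\subsection{Layers and weights}
An \emph{equivariant bundle} is a holomorphic vector bundle $\sZ$ on $\PP$ with an action of $\Gamma$ covering the linear fractional action. It determines a vector bundle on $B$:
\[
E\sZ:=\Gamma\backslash(\sZ|_{\UH}).
\]
The functor $E$ is exact and respects tensor operations. Let $L:=E\OO(-1)$, so that $L^2=K$ and $\deg L=g-1$.

The Harder--Narasimhan filtration of $\sZ$ is $\Gamma$-invariant. Its successive quotients, the \emph{layers}, have the form $\OO(w)\otimes U$ with $U$ a representation of $\Gamma$. We call these integers $w$ the \emph{weights}. Since $E(\OO(w)\otimes U)=L^{-w}\otimes U$, the degree of $E\sZ$ is divisible by $g-1$.

\subsection{Sections}
Let $R\sZ$ be the flat bundle on $B$ given by the representation $H^0(\PP,\sZ)$. A local section of $R\sZ$ is a holomorphic family $y\mapsto s_y\in H^0(\PP,\sZ)$, for $y\in\UH$, and $\nabla$ is differentiation in $y$. We use $t$ for the variable on $\PP$. Evaluating at $t=y$ gives a map $R\sZ\to E\sZ$.

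Let $R_j\sZ\subset R\sZ$ be the subbundle of those $s_y$ which vanish to order at least $j$ at $t=y$. Then $\nabla R_{j+1}\subset R_j\otimes K$. If all weights are at least $j$, then
\[
R_j/R_{j+1}=E\sZ\otimes K^j .
\]
If all weights are at least $j+1$, then $\nabla$ induces an isomorphism
\begin{equation}\label{eq:iso}
R_{j+1}/R_{j+2}\to (R_j/R_{j+1})\otimes K,
\end{equation}
since $\partial_y(t-y)^{j+1}=-(j+1)(t-y)^j$. The functor $R_j$ is exact on bundles whose weights are at least $j-1$.

\subsection{Extensions}
A class in $H^1(\Gamma,\Hom_{\PP}(\sZ',\sZ''))$ defines an equivariant extension of $\sZ'$ by $\sZ''$, which splits as an extension of bundles on $\PP$. Applying $E$ gives the extension whose class is the image in $\Ext^1(E\sZ',E\sZ'')$. The next lemma, applied to the equivariant bundle of homomorphisms from $\sZ'$ to $\sZ''$, tells us when all extensions on $B$ arise in this way. It is a form of the classical exact sequence of Bol \cite{Bol} and Eichler \cite{Ei}.

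\begin{lemma}\label{lem:bol}
Suppose that every layer $\OO(w)\otimes U$ of $\sZ$ has $w\ge0$ and $H^1(B,L^{w+2}\otimes U)=0$. Then evaluation
\[
H^1(\Gamma,H^0(\PP,\sZ))\to H^1(B,E\sZ)
\]
is surjective.
\end{lemma}
\begin{proof}
The source is the first hypercohomology group of the de Rham complex $R\sZ\to R\sZ\otimes K$. This complex maps onto $E\sZ$, placed in degree zero, with kernel the complex $R_1\sZ\to R\sZ\otimes K$. It suffices to show that the kernel has $\HH^2=0$, and we can check this one layer at a time. For the layer $\OO(w)\otimes U$, the isomorphisms \eqref{eq:iso} show that the kernel is quasi-isomorphic to $R_w\otimes K=L^{w+2}\otimes U$ in degree one. Its $\HH^2$ is $H^1(B,L^{w+2}\otimes U)=0$.
\end{proof}

\section{Semiflat maps}\label{sec:semiflat}
Throughout this section, take
\begin{itemize}
\item any flat bundle $V$ on $B$,
\item a holomorphic subbundle $V_0\subset V$ containing no nonzero flat subbundle of $V$, with quotient $F$, and
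\item an equivariant bundle $\sP$, with all weights between $-b$ and $b$.
\end{itemize}
For any flat bundle $R$, define
\[
\delta\colon\Hom(V,R)\to\Hom(V_0,R)\otimes K,\qquad \delta\varphi:=(\nabla\varphi)|_{V_0}.
\]
A holomorphic bundle map $\varphi\colon V\to R$ is \emph{semiflat} if $\delta\varphi=0$.

\subsection{Inverting the operator}
Underdetermined operators tend to have differential operators as right inverses; see Gromov \cite{Gr} \S2.3.8. We need a global version of this principle.

\begin{lemma}\label{lem:inverse}
There are constants $c_0$ and $\mu_0$, depending only on $V_0\subset V$, with the following property. Take a flat bundle $R$ and a holomorphic subbundle $S\subset R$ with $\mu_{\min}(S)\ge\mu_0$. Then every $\eta\in H^0(\Hom(V_0,S)\otimes K)$ equals $\delta\chi$ for a holomorphic map $\chi\colon V\to R$ with values in the span of the derivatives, of order at most $c_0$, of local sections of $S$.
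\end{lemma}
\begin{proof}
Let $\sD$ be the sheaf of holomorphic differential operators on $B$. The formula for $\delta$ makes sense with any left $\sD$-module in place of $R$. Taking $\sD$ itself gives a map of right $\sD$-modules
\[
\delta\colon V^*\otimes\sD\to K\otimes V_0^*\otimes\sD .
\]
We claim that it is surjective.

It is the composition of $\nabla\colon V^*\otimes\sD\to K\otimes V^*\otimes\sD$ with restriction to $V_0$. In a local flat frame, $\nabla$ is left multiplication by $\partial_y$. Its cokernel is therefore $K\otimes V^*$, on which $\partial_y$ acts from the right as minus the derivative. The kernel of restriction is generated by $K\otimes V_0^\perp$. So the cokernel of $\delta$ is $K\otimes(V^*/V')$, where $V'$ is spanned by all derivatives of sections of $V_0^\perp$. This $V'$ is a flat subbundle. Its annihilator is flat and lies in $V_0$, so is zero. The claim follows.

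As $B$ is compact, there is a $c_0$ for which $\delta(V^*\otimes\sD_{\le c_0})$ contains $K\otimes V_0^*$, the operators of order zero. Let $I\subset V^*\otimes\sD_{\le c_0}$ be the preimage of $K\otimes V_0^*$. We have an exact sequence of coherent right $\OO_B$-modules
\[
0\to I_0\to I\to K\otimes V_0^*\to0 .
\]
Pick $\mu_0$ so that $H^1(I_0\otimes S)=0$ whenever $\mu_{\min}(S)\ge\mu_0$. Then $\eta$ lifts to a global section of $I\otimes S$. Its image under the $\sD$-linear map $\sD\otimes S\to R$ is the required $\chi$.
\end{proof}

\subsection{A filtered complex}
Given an equivariant bundle $\sY$, write $R=R(\sP^*\otimes\sY)$ and $R_j=R_j(\sP^*\otimes\sY)$. Define a complex $C_j(\sY)$, in degrees $0$ and $1$, by
\[
\{\varphi\in\Hom(V,R_j):\varphi(V_0)\subset R_{j+1}\}
\xrightarrow{\ \delta\ }\Hom(V_0,R_j)\otimes K .
\]
Let $\Phi:=F\otimes E\sP$. Suppose that the weights of $\sY$ are at least $j+1+b$. Reducing $\varphi$ modulo $R_{j+1}$ gives its \emph{leading term}, a section of
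\[
T_j:=\Phi^*\otimes E\sY\otimes K^j .
\]
This defines a surjection from $C_j$ to $T_j$, placed in degree zero. The kernel contains $C_{j+1}$, and the quotient of the kernel by $C_{j+1}$ is
\[
\Hom(V_0,R_{j+1}/R_{j+2})\to\Hom(V_0,R_j/R_{j+1})\otimes K,
\]
which is acyclic by \eqref{eq:iso}. Hence there is an exact sequence
\begin{equation}\label{eq:les}
\HH^0(C_j)\to H^0(T_j)\to\HH^1(C_{j+1})\to\HH^1(C_j)\to H^1(T_j).
\end{equation}

\begin{lemma}\label{lem:vanish}
There is an integer $c$ so that $\HH^1(C_j(\OO(m)))=0$ whenever $2j-m\ge c$ and $m-j\ge c$.
\end{lemma}
\begin{proof}
Let $J=j+c_0+1$. Take $c\ge c_0+b+2$, so that $J+1\le m-b$. For $j\le i\le J+1$, the bundle $R_i$ is filtered by bundles $L^{2l-m-w}\otimes U$, where $l\ge i$ and $\OO(w)\otimes U$ is a layer of $\sP^*$. So the slopes $\mu_{\min}(R_i)$ and $\mu_{\min}(T_i)$ are at least $c(g-1)$ minus a constant independent of $c$, $j$ and $m$.

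For large $c$ we conclude three things. First, $H^1(T_i)=0$ for $j\le i\le J$, so $\HH^1(C_J)\to\HH^1(C_j)$ is surjective by \eqref{eq:les}. Second, the degree zero term of $C_J$, being an extension of $T_J$ by $\Hom(V,R_{J+1})$, has $H^1=0$. So every class in $\HH^1(C_J)$ is represented by some $\eta\in H^0(\Hom(V_0,R_J)\otimes K)$. Third, $\mu_{\min}(R_J)\ge\mu_0$.

By lemma~\ref{lem:inverse}, $\eta=\delta\chi$ with $\chi$ valued in $R_{J-c_0}=R_{j+1}$. So the class vanishes in $\HH^1(C_j)$.
\end{proof}

Fix such a $c$, so large that $c\ge b$ and $\Phi^*\otimes L^c$ is spanned by global sections.

A morphism $\OO(l)\to\sY$ of bundles on $\PP$ induces, locally on $B$, a morphism of complexes $C_j(\OO(l))\to C_j(\sY)$. So there is a cup product
\[
H^1(\Gamma,\Hom_{\PP}(\OO(l),\sY))\otimes\HH^0(C_j(\OO(l)))\to\HH^1(C_j(\sY)),
\]
natural in $\sY$.

\begin{lemma}\label{lem:products}
Take $j_0\ge2c+1$. For all sufficiently large $m$, the space $\HH^1(C_{j_0}(\OO(m)))$ is spanned by cup products with $l\ge2j_0-c$.
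\end{lemma}
\begin{proof}
Let $J=\lceil(m+c)/2\rceil$. For large $m$ we have $j_0\le J\le m-c$, so $\HH^1(C_J(\OO(m)))=0$. We descend from $J$ to $j_0$. By \eqref{eq:les}, it is enough to show, for $j_0\le j<J$, that the leading terms of cup products span
\[
H^1(T_j)=H^1(\Phi^*\otimes L^{2j-m}).
\]

Put $l=2j-c$, so that $2j_0-c\le l<m$. Since $2(j+1)-l\ge c$ and $l-(j+1)\ge c$, lemma~\ref{lem:vanish} gives $\HH^1(C_{j+1}(\OO(l)))=0$. By \eqref{eq:les}, every element of $H^0(\Phi^*\otimes L^c)$ is the leading term of an element of $\HH^0(C_j(\OO(l)))$. By lemma~\ref{lem:bol}, every element of $H^1(L^{l-m})$ comes from $H^1(\Gamma,\Hom_{\PP}(\OO(l),\OO(m)))$. Finally, multiplication
\[
H^0(\Phi^*\otimes L^c)\otimes H^1(L^{l-m})\to H^1(\Phi^*\otimes L^{2j-m})
\]
is surjective, because $\Phi^*\otimes L^c$ is spanned and $H^1$ is right exact.
\end{proof}

\section{Approximation}\label{sec:approx}
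The \emph{value} of a map $\varphi\colon V\to R(\sP^*\otimes\sY)$ is the map $V\otimes E\sP\to E\sY$ obtained by evaluating at $t=y$.

\begin{proposition}\label{prop:approx}
Take a flat bundle $V$ on $B$, a holomorphic subbundle $V_0$ with quotient $F$, an equivariant bundle $\sP$, and a holomorphic map
\[
p\colon F\otimes E\sP\to Q
\]
to a vector bundle $Q$ whose degree is divisible by $g-1$. Then there are an equivariant bundle $\sY$, an isomorphism $E\sY\cong Q\oplus\OO_B^k$, and a semiflat map $\varphi\colon V\to R(\sP^*\otimes\sY)$ whose value is the composition
\[
V\otimes E\sP\to F\otimes E\sP\xrightarrow{\ (p,0)\ }Q\oplus\OO_B^k .
\]
\end{proposition}

The proof occupies this section. Dividing $V$ and $V_0$ by the largest flat subbundle of $V$ inside $V_0$, we can assume that we are in the situation of section~\ref{sec:semiflat}.

\subsection{Constants}
Pick $a$ so that $Q\otimes L^a$ is spanned by global sections and $\deg L^a>2g$. Call a bundle $S$ on $B$ \emph{very negative} if $H^1(S^*\otimes L^{-a})=0$. This property is closed under extensions, and $L^{-l}$ has it for $l\ge a+3$.

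The bundles $Q$ and $\OO_B(-x)$, for $x\in B$, are quotients of sums of copies of $L^{-a}$. So if $S$ is very negative, then $\Ext^1(S,Q)=0$ and $S^*$ is spanned by global sections.

Fix $j_0\ge2c+1$ with $2j_0-c\ge a+3$.

\subsection{The obstruction}
Take an equivariant bundle $\sY$ with weights at least $j_0+b$, and a holomorphic map $\iota\colon Q\to E\sY$. Each vector $v$ in the representation $V_\C$ underlying $V$ gives a holomorphic section $\psi(v)$ of $\sP^*\otimes\sY$ over $\UH$:
\[
\psi(v)(t)=\iota\circ p\big((v\bmod V_0(t))\otimes\,\cdot\,\big).
\]
The map $\psi$ is $\Gamma$-equivariant, but $\psi(v)$ need not extend to $\PP$. We approximate it by sections which do.

On the sets of an open cover of $B$, choose maps $\varphi_\alpha\colon V\to R(\sP^*\otimes\sY)$ so that at each point $y$,
\begin{equation}\label{eq:jet}
\varphi_\alpha(v)\equiv\psi(v)\pmod{(t-y)^{j_0+1}}.
\end{equation}
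Since $\psi(v)$ does not depend on $y$, $\nabla\varphi_\alpha$ has values in $R_{j_0}$. So $(\varphi_\beta-\varphi_\alpha,\delta\varphi_\alpha)$ is a \v Cech cocycle of $C_{j_0}(\sY)$. Its class
\[
o(\sY,\iota)\in\HH^1(C_{j_0}(\sY))
\]
is independent of the choices and natural in $(\sY,\iota)$.

If this class vanishes, we can correct the $\varphi_\alpha$ by maps with values in $R_{j_0}\subset R_1$ so that they glue to a semiflat map. That map has value $\iota\circ p$, composed with the projection $V\to F$.

\subsection{A first bundle with no obstruction}
We construct $\sT$ and an embedding $\iota_0\colon Q\to E\sT$ as a subbundle, with $o(\sT,\iota_0)=0$. Let $q=j_0+c_0+2$ and $w=q+b$. For large $n$, let
\[
U=R\OO(n)\otimes\C^{N_0},\qquad U^{(i)}=R_{n-i}\OO(n)\otimes\C^{N_0},\qquad \sT=\OO(w)\otimes U,
\]
where we think of the flat bundle $U$ also as a representation. Then $U^{(0)}=L^n\otimes\C^{N_0}$ and $\nabla U^{(i)}\subset U^{(i+1)}\otimes K$. For fixed $i$, $\mu_{\min}(U^{(i)})\to\infty$ as $n\to\infty$, independently of $N_0$. For large $n$ and suitable $N_0$, there is an embedding as a subbundle
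\[
\iota_0\colon Q\to L^{-w}\otimes U^{(0)}\subset E\sT .
\]

Write $R'=R(\sP^*\otimes\OO(w))$, so that $R(\sP^*\otimes\sT)=R'\otimes U$. The section $\psi(v)(t)$ has its $U$-component in $U^{(0)}(t)$. So its Taylor expansion at $y$, modulo $(t-y)^q$, defines a holomorphic map
\[
V\to(R'/R'_q)\otimes U^{(q-1)}.
\]
For large $n$, $H^1(V^*\otimes R'_q\otimes U^{(q-1)})=0$, so this lifts to a global map $\varphi\colon V\to R'\otimes U^{(q-1)}$. Then $\delta\varphi$ has values in $R'_{q-1}\otimes U^{(q)}$, and for large $n$ this bundle has $\mu_{\min}\ge\mu_0$.

By lemma~\ref{lem:inverse}, $\delta\varphi=\delta\chi$ with $\chi$ valued in $R'_{q-1-c_0}\otimes U=R'_{j_0+1}\otimes U$. The map $\varphi-\chi$ is global and semiflat and satisfies \eqref{eq:jet}. Hence $o(\sT,\iota_0)=0$.

\subsection{Making the quotient very negative}
Let $Q'=E\sT/\iota_0(Q)$. For large $m$, form the universal extension
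\[
0\to L^{-m}\otimes\C^N\to S_1\to Q'\to0,\qquad \C^N=\Ext^1(Q',L^{-m})^* .
\]
Apply $\Hom(\cdot,L^{-a})$. The connecting map is the multiplication
\[
H^0(L^{m-a})\otimes\Ext^1(Q',L^{-m})\to\Ext^1(Q',L^{-a}),
\]
which is surjective because $L^{m-a}$ is spanned. Also $H^1(L^{m-a})=0$. So $S_1$ is very negative.

Let $\sN=\OO(m)\otimes\C^N$. The fiber product $E\sT\times_{Q'}S_1$ is an extension of $E\sT$ by $E\sN$. For large $m$, $H^1(L^{m-w+2}\otimes U^*)=0$. So by lemma~\ref{lem:bol} the fiber product is $E\sY_1$ for an equivariant extension
\[
0\to\sN\to\sY_1\to\sT\to0 .
\]
The map $\iota=(\iota_0,0)$ embeds $Q$ in $E\sY_1$, with quotient $S_1$. We take $m$ large enough for lemma~\ref{lem:products} as well.

\subsection{Removing the new obstruction}
The sequence of complexes
\[
0\to C_{j_0}(\sN)\to C_{j_0}(\sY_1)\to C_{j_0}(\sT)\to0
\]
is exact, and $o(\sY_1,\iota)$ maps to $o(\sT,\iota_0)=0$. So $o(\sY_1,\iota)$ comes from $\HH^1(C_{j_0}(\sN))$. By lemma~\ref{lem:products}, it is a finite sum of cup products
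\[
o(\sY_1,\iota)=\sum_i e_i\cup\varphi_i,\qquad e_i\in H^1(\Gamma,\Hom_{\PP}(\OO(l_i),\sY_1)),\quad l_i\ge2j_0-c .
\]
Let $\sY_2$ be the equivariant extension of $\bigoplus_i\OO(l_i)$ by $\sY_1$ defined by the classes $e_i$. Its weights are still at least $j_0+b$. Each $e_i$ maps to zero in $H^1(\Gamma,\Hom_{\PP}(\OO(l_i),\sY_2))$. By naturality, $o(\sY_2,\iota)=0$. So there is a semiflat map $\varphi\colon V\to R(\sP^*\otimes\sY_2)$ with value $\iota\circ p$.

The quotient $S_2=E\sY_2/\iota(Q)$ is an extension of $\bigoplus_iL^{-l_i}$ by $S_1$. As $l_i\ge a+3$, it is very negative. In particular $E\sY_2=\iota(Q)\oplus S_2$.

\subsection{Making the complement trivial}
For large $l$, let $\sY_3=\sY_2\oplus\OO(l)$ and $S=S_2\oplus L^{-l}$, so that $E\sY_3=Q\oplus S$. The degrees of $E\sY_3$ and $Q$ are divisible by $g-1$. So $\deg S=-r(g-1)$ for an integer $r$, which tends to infinity with $l$.

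The bundle $S^*$ is spanned. Since $B$ is a curve, it is spanned by $k:=1+\operatorname{rank}S$ generic sections. Dualizing gives
\[
0\to S\to\OO_B^k\to L^r\otimes\lambda\to0,
\]
where $\lambda$ is a line bundle of degree zero. Give $\lambda$ a flat connection, so that $L^r\otimes\lambda=E(\OO(-r)\otimes\lambda)$. Adding $Q$ to the first two terms gives a class in $\Ext^1(L^r\otimes\lambda,E\sY_3)$.

For large $l$, the bundle $\sY_3\otimes\OO(r)\otimes\lambda^{-1}$ satisfies the hypotheses of lemma~\ref{lem:bol}, whatever $\lambda$ is. So there is an equivariant extension $\sY$ of $\OO(-r)\otimes\lambda$ by $\sY_3$ with $E\sY=Q\oplus\OO_B^k$. Composing $\varphi$ with the inclusion $\sY_2\subset\sY$ proves proposition~\ref{prop:approx}.\qed

\section{The model and the geometry}\label{sec:model}
We prove theorem~\ref{thm:exist}. Now $V$, $V_0$ and $F$ are the bundles of the family $f\colon Y\to B$.

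\subsection{Two equivariant bundles}
Apply proposition~\ref{prop:approx} with $\sP=\OO$, $Q=F$ and $p$ the identity. We obtain an equivariant bundle $\sW$ and a semiflat map $\varphi$ with
\[
E\sW=F\oplus\OO_B^k,\qquad\varphi\colon V\to R\sW,
\]
and the value of $\varphi$ is the projection $V\to F$.

Apply it again, with the trivial flat line bundle in place of $V$ and zero in place of $V_0$. Take $\sP=\sW^*$, and let $p$ be the projection $E\sW^*\to\OO_B^k$. We obtain an equivariant bundle $\sK$, a trivialization $u_0\colon E\sK\to\OO_B^N$ for some $N\ge k$, and a holomorphic section $\rho$ of $R(\sW\otimes\sK)$. If $\ell_1,\dots,\ell_N$ are the coordinate functions on $\C^N$, then
\begin{equation}\label{eq:rho}
(1\otimes\ell_iu_0)\,\rho|_{t=y}=\varepsilon_i\qquad(1\le i\le k),
\end{equation}
where $\varepsilon_1,\dots,\varepsilon_k$ is the standard frame of $\OO_B^k\subset E\sW$.

\subsection{The model}
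Let
\[
X=\{(t,w,u):t\in\PP,\ w\in\sW_t,\ u\colon\sK_t\to\C^N\text{ a linear isomorphism}\}.
\]
Let $G_0$ be the group of elements of $\SL_2(\C)$ equipped with lifts to automorphisms of $\sW$ and $\sK$. Both bundles are sums of line bundles, so $G_0$ is a linear algebraic group mapping onto $\SL_2(\C)$. The equivariant structures are a morphism $\Gamma\to G_0$. The group $G_1=G_0\times\GL_N$ acts on $X$, with $\GL_N$ acting on $u$.

Consider the $G_1$-module
\[
\mathfrak r=\mathfrak r_1\oplus\mathfrak r_2,\qquad
\mathfrak r_1=H^0(\PP,\sW),\qquad
\mathfrak r_2=H^0(\PP,\sW\otimes\sK)\otimes(\C^N)^* .
\]
It acts on $X$ by translating $w$. The element $s\in\mathfrak r_1$ adds $s(t)$, and the element $s\otimes\ell\in\mathfrak r_2$ adds $(1\otimes\ell u)s(t)$. So the linear algebraic group $G=G_1\ltimes\mathfrak r$ acts on $X$.

The group $G_1$ is transitive on the pairs $(t,u)$. At a pair $(y,u_0(y))$ with $y\in\UH$, the translations span $\sW_y$: those from $\varphi$ span $F_y$, and those from \eqref{eq:rho} span the complement. Hence $G$ is transitive on $X$.

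\subsection{The connection}
Suppose first that $\dim A=N^2+k$. Pick linear coordinates $z\in\mathfrak{gl}_N$ and $\zeta\in\C^k$ on the universal covering space of $A$. On $M=Y\times A$, take the principal $G_1$-bundle with connection which is the product of
\begin{itemize}
\item the flat $G_0$-bundle pulled back from $B$, and
\item the trivial $\GL_N$-bundle with connection form $dz$.
\end{itemize}
Let $\mathbf r=\mathbf r_1\oplus\mathbf r_2$ be the vector bundle with connection associated to $\mathfrak r$. Since $\GL_N$ acts trivially on $\mathfrak r_1$, the bundle $\mathbf r_1$ is the pullback of $R\sW$ with its flat connection.

Each point of $Y$ is a point of $V$ modulo $V_0+\Lambda$. Choose local holomorphic representatives, which are sections $v_\alpha$ of $f^*V$ on an open cover of $Y$. On overlaps, $v_\beta-v_\alpha$ is uniquely the sum of a holomorphic section $v_{\alpha\beta}$ of $f^*V_0$ and a locally constant section of $\Lambda$. The $v_{\alpha\beta}$ form a cocycle, and
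\[
\nabla v_\beta-\nabla v_\alpha=\nabla v_{\alpha\beta}.
\]
On vectors tangent to the fibers of $f$, the $1$-form $\nabla v_\alpha$, reduced modulo $V_0$, is the canonical isomorphism to $F$.

Define a cocycle and local $1$-forms on $M$, with values in $\mathbf r$, by
\[
s_{\alpha\beta}=\varphi(v_{\alpha\beta}),\qquad
\theta_\alpha=\varphi(\nabla v_\alpha)+\sum_{i=1}^k(\rho\otimes\ell_i)\,d\zeta_i .
\]
Because $\varphi$ is semiflat and $v_{\alpha\beta}$ lies in $V_0$,
\begin{equation}\label{eq:glue}
\theta_\beta-\theta_\alpha=\varphi(\nabla v_{\alpha\beta})=\nabla s_{\alpha\beta}.
\end{equation}
Over each set of the cover, extend the structure group from $G_1$ to $G$ and add $\theta_\alpha$ to the connection. Pass from the $\alpha$ piece to the $\beta$ piece by translating by $-s_{\alpha\beta}$. Equation \eqref{eq:glue} says that the connections agree. We have a holomorphic principal $G$-bundle on $M$ with a holomorphic connection.

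\subsection{The section}
In each piece, over a point of $M$ lying above $y$, let
\[
\sigma=(y,0,u_0(y)).
\]
The value of $\varphi$ vanishes on $V_0$, so $s_{\alpha\beta}$ vanishes at $t=y$, and translation by it fixes $\sigma$. Thus $\sigma$ is a global holomorphic section of the associated bundle with fiber $X$.

Suppose that its covariant derivative vanishes on a tangent vector $\xi$ of $M$. The $t$-component of the covariant derivative is $dy(\xi)$, so $\xi$ is tangent to a fiber of $M\to B$. Then the $u$-component is $dz(\xi)u_0$, so $dz(\xi)=0$. The $w$-component is the translation $\theta_\alpha(\xi)$, evaluated at $\sigma$. By \eqref{eq:rho}, this is
\[
\xi_F+\sum_i d\zeta_i(\xi)\,\varepsilon_i\in F_y\oplus\C^k,
\]
where $\xi_F$ is the component of $\xi$ along $Y$. Hence $\xi=0$.

Since $\dim M=1+\operatorname{rank}F+k+N^2=\dim X$, the covariant derivative is an isomorphism everywhere, and we have a Cartan geometry.

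If $\dim A=N^2+k+e$, use the model $(X\times\C^e,G\times\C^e)$. For the new factor, take the trivial bundle with its zero section, and the differentials of the remaining coordinates as connection form. This proves theorem~\ref{thm:exist}.\qed

\section{Flat geometries}\label{sec:flat}
We prove theorem~\ref{thm:flat}. Let $M=Y\times A$. Any finite unramified covering space of $M$ is covered by a copy of $M\times_BB'$, for some finite unramified covering $B'\to B$, mapping to $M$ by multiplication by an integer along the fibers. Passing to $B'$ changes neither $\Sigma$ nor the period map. So we can assume that $M$ itself has a flat geometry. Let $\fg_0$ be its Lie algebra of vector fields on $\tilde M$, as in section~\ref{sec:cartan}.

Each $v\in V_\C$ gives a vector field $\hat v$ on $\tilde M$, tangent to the fibers of $Y$, whose value over $y$ is $v\bmod V_0(y)$. These form an abelian Lie algebra $\mathfrak n$, on which $\pi_1(M)$ acts through the monodromy.

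\subsection{Translations}
The next lemma is a version in families of the translation invariance of geometries on tori, due to Biswas and Dumitrescu \cite{BD18}.

\begin{lemma}\label{lem:normal}
The algebra $\mathfrak n$ normalizes $\fg_0$.
\end{lemma}
\begin{proof}
Let $\mathbf g$ be the flat bundle on $M$ with fiber $\fg_0$, say of rank $d$. For all large $q$, elements of $\fg_0$ are determined by their $q$-jets at some point, and hence, by transitivity, at any point. So $\mathbf g$ is a subbundle of the jet bundle $J^qTM$.

Over a disk in $B$, the compact torus $\mathbb T=(\Lambda\otimes\mathbb R)/\Lambda$ acts on $M$ by biholomorphisms, translating each fiber $Z$ of $M\to B$. The bundle $TM|_Z$ is an extension of one trivial bundle by another, and $\mathbb T$ fixes the constant sections of both. So $\mathscr U:=\bigwedge^dJ^qTM|_Z$ has a $\mathbb T$-invariant filtration whose quotients are trivial bundles of the same kind. Therefore $\mathbb T$ acts unipotently on $H^0(Z,\mathscr U)$. Being compact, it acts trivially.

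The line subbundle $\bigwedge^d\mathbf g|_Z\subset\mathscr U$ is flat, and has a nonzero map to one of those trivial quotients. As $Z$ is a torus, this line bundle is trivial. So it is spanned by a section of $\mathscr U$, and is $\mathbb T$-invariant.

Thus $\mathbb T$ preserves $\mathbf g\subset J^qTM$ for all large $q$. A translate of a germ in $\fg_0$ then has the same infinite jet as an element of $\fg_0$, so equals it. Hence $\hat v$ normalizes $\fg_0$ for all real $v$, and so for all $v\in V_\C$.
\end{proof}

So $\fg=\fg_0+\mathfrak n$ is a finite dimensional Lie algebra of vector fields, invariant under $\pi_1(M)$ and spanning every tangent space.

\subsection{Monodromy}
Take $x\in\tilde M$, lying over $y\in\UH$. Let $\fh\subset\fg$ consist of the fields vanishing at $x$. Let $\mathfrak d$ be the Lie algebra of derivations of $\fg$ of the form
\[
\ad\xi+D_0,\qquad\xi\in\fg,\quad D_0\fh\subset\fh .
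\]
By transitivity, the isotropy algebras of all points of $\tilde M$ are conjugate under inner automorphisms of $\fg$. So each element of $\pi_1(M)$ acts on $\fg$ as the product of an inner automorphism and an automorphism preserving $\fh$. The automorphisms preserving $\fh$ form an algebraic group, which has finitely many components. Hence a finite index subgroup of $\pi_1(M)$ maps into the connected Lie group with Lie algebra $\mathfrak d$.

Let $\mathfrak m$ be the Lie algebra of the Zariski closure of the image of $\pi_1(M)$ in $\GL(\fg)$. A linear Lie algebra and its algebraic hull have the same derived algebra (\cite{Bo} 7.9), so $[\mathfrak m,\mathfrak m]\subset\mathfrak d$. The algebra $\mathfrak m$ preserves $\mathfrak n$, and has the same image in $\mathfrak{gl}(\mathfrak n)$ as the Lie algebra $\mathfrak s$ of $\Sigma$. As $\mathfrak s$ is semisimple, the same is true of $[\mathfrak m,\mathfrak m]$. So for each $s\in\mathfrak s$ there are $\xi$ and $D_0$ as above with
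\[
\widehat{sv}=[\xi,\hat v]+D_0\hat v\qquad\text{for all }v\in V_\C .
\]

Now take $v\in V_0(y)$. Then $\hat v\in\fh$, so $D_0\hat v$ vanishes at $x$, and $[\xi,\hat v](x)$ is the derivative of $\hat v$ in the direction $\xi(x)$. Writing $P'(y)\in\Hom(V_0(y),F_y)$ for the derivative of the period map, we find
\[
sv\bmod V_0(y)=-dy(\xi(x))\,P'(y)v .
\]
So the tangent space of the $\Sigma$-orbit of $V_0(y)$ lies in the span of $P'(y)$.

It remains to see that this tangent space is not zero. If it were, $\Sigma$ would fix $V_0(y)$. A finite index subgroup of the monodromy would then act by automorphisms of the polarized abelian variety over $y$, so the monodromy would be finite. The period map would descend to a map from a compact curve to the Siegel upper half space, and so be constant. This proves theorem~\ref{thm:flat}.\qed

\section{Varieties of general type}\label{sec:general}
We prove theorem~\ref{thm:general}, by the method of Baum and Bott \cite{BB}. Let $M$ be the variety and $n$ its dimension. It is not uniruled, so contains no rational curves \cite{BM16}. Its canonical bundle is therefore nef and big, and $c_1(M)^n\ne0$. After passing to a finite covering space, we can assume that $H$ is connected.

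By the Borel--Tits theorem (\cite{Hu} \S30.3), applied to $G$ modulo its unipotent radical, $H$ lies in a parabolic subgroup $P\subset G$ whose unipotent radical contains that of $H$. Write $\fh\subset\mathfrak p\subset\fg$ for the Lie algebras, and $\mathfrak u$ for the Lie algebra of the unipotent radical of $P$. Let $\chi\in\fh^*$ be the trace of the action on $\fg/\fh$. It vanishes on $\fh\cap\mathfrak u$. The group $H$ acts on $\mathfrak p/\mathfrak u$ through a reductive quotient, so $\chi$ extends to an $H$-invariant linear function on $\mathfrak p$.

Denote associated bundles by bold letters. The Cartan connection identifies the Atiyah sequence of the $H$-bundle with
\[
0\to\mathbf h\to\mathbf g\to TM\to0 .
\]
Its pushout by $\chi$ has extension class a nonzero multiple of $c_1(M)\in H^1(M,\Omega^1)$. The extension of $\chi$ splits this pushout over the subbundle $\mathbf p/\mathbf h\subset TM$. So $c_1(M)$ comes from $H^1(M,(\mathbf g/\mathbf p)^*)$, and $c_1(M)^{i}=0$ for $i>\dim G/P$. Hence $\dim G/P=n$ and $H=P$.\qed

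\section{Examples}\label{sec:examples}
\begin{example}
Fix $n\ge2$, and take the moduli space of principally polarized abelian $n$-folds with level $3$ structure. The boundary of its Satake compactification has codimension $n$. So a general complete intersection curve $B$ misses the boundary, and carries an abelian group scheme. By the Lefschetz theorem, its monodromy is Zariski dense in $\operatorname{Sp}_{2n}$. The $\Sigma$-orbits of the period points have dimension $n(n+1)/2>1$.

Let $Y$ be the $(g-1)$-fold fiber power of this scheme. For every abelian variety $A$ of large dimension, $Y\times A$ has a holomorphic Cartan geometry by theorem~\ref{thm:exist}, and no flat one by theorem~\ref{thm:flat}. Such curves $B$ move in families, and pass through a general point of the moduli space.
\end{example}

\begin{example}
The proof of theorem~\ref{thm:exist} uses no polarization. So it also puts Cartan geometries on $Y\times A$ for families of tori $Y\to B$ which are not K\"ahler, as long as they have a section and satisfy the divisibility condition.
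\end{example}

\section{Conclusion}
The projective varieties with holomorphic Cartan geometries form a strictly larger class than those with locally homogeneous structures. Over a curve, and up to fiber powers and a constant factor, the existence of a Cartan geometry puts no condition on an abelian group scheme, while the existence of a flat one puts a severe condition on it.

Several questions remain open. Our models are not flag varieties, and we have not estimated their dimensions. We do not know whether the divisibility condition in theorem~\ref{thm:exist} can be removed, or whether there are counterexamples with no constant factor $A$. We have said nothing about the other assertion of McKay's conjecture, that Fujiki manifolds with Cartan geometries are K\"ahler. Finally, our construction relies on the uniformization of the base. It is natural to ask whether the base of the Iitaka fibration of a variety with a holomorphic Cartan geometry and no rational curves must always be locally Hermitian symmetric, after passing to a finite covering space.

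\end{document}
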